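\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dist}{\operatorname{dist}}

\title{Cyclicity of weighted composition operators on Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounded weighted composition operators are cyclic on the Fock space $\F^p(\C^d)$, for every $d\geq1$ and every $0<p\leq\infty$, and we compute the multiplicity of those which are not. The unweighted Hilbertian case is a theorem of Bayart and Tapia-Garc\'ia. In general the answer involves the zeros of the weight, a quadratic form attached to the symbols, and the position of $p$ with respect to $2$. We also describe the cyclic vectors of all composition operators for $p\geq 1$, compact or not, and we identify the weakly supercyclic weighted composition operators.
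\end{abstract}

\maketitle

\section{Introduction}

For $d\geq1$ and $0<p<\infty$, the Fock space $\F^p(\C^d)$ consists of the entire functions $f$ such that
\[\|f\|_p:=\big\|f(z)e^{-|z|^2/2}\big\|_{L^p(\C^d)}<\infty.\]
For $p=\infty$ we use the same notation for the \emph{little} Fock space, defined by $f(z)e^{-|z|^2/2}\to0$ at infinity, since the large one is not separable. Other normalizations of the Gaussian reduce to this one by a dilation.

Given entire maps $\psi:\C^d\to\C$, $\psi\not\equiv0$, and $\varphi:\C^d\to\C^d$, we consider the weighted composition operator
\[W_{\psi,\varphi}f:=\psi\cdot (f\circ\varphi),\]
which is denoted by $C_\varphi$ when $\psi=1$. Boundedness was studied in \cite{CMS} for $C_\varphi$ and in \cite{Le,TK} for $W_{\psi,\varphi}$. It forces $\varphi(z)=Az+b$ with $\|A\|\leq1$.

The multiplicity $\mult(S)$ of an operator $S$ is the least number of vectors whose orbits together span a dense subspace; it is $\infty$ if no finite family does so. The operator is cyclic when $\mult(S)=1$. It is weakly supercyclic when the scalar multiples of the elements of some orbit form a weakly dense set.

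Cyclicity of $C_\varphi$ on $\F^2(\C^d)$ was settled for $d=1$ in \cite{GI}, for diagonal unitary $A$ in \cite{JPZ}, and in general by Bayart and Tapia-Garc\'ia \cite{BT}. Their answer is the following condition on an invertible matrix $A$.
\begin{itemize}
\item[(J)] All Jordan blocks of $A$ have size $1$, except possibly one of size $2$. Moreover, if $\lambda=(\lambda_1,\dots,\lambda_n)$ lists the eigenvalues, one for each block, then $\lambda^\alpha\neq1$ for all $\alpha\in\Z^n\setminus\{0\}$.
\end{itemize}

\begin{theoremA}[{\cite[Theorem 1.1]{BT}}]
A bounded operator $C_{Az+b}$ on $\F^2(\C^d)$ is cyclic if and only if $A$ is invertible and satisfies \textup{(J)}.
\end{theoremA}

Much less is known in the presence of a weight. For $d=1$ there are no supercyclic weighted composition operators \cite{CG,MS}, and the preprint \cite{M} states that $W_{\psi,az+b}$ is cyclic on $\F^2(\C)$ exactly when $\psi$ has no zero and $a^n\neq a$ for all $n\geq2$. Example \ref{ex} below shows that both implications in this statement need to be amended. On general spaces of holomorphic functions, obstructions to cyclicity coming from periodic points are given in \cite{Ish}. On the space of all holomorphic functions on the disc, it is observed in \cite{Hol} that the weight of a cyclic operator has at most one zero. We know of no characterization for weighted operators on Fock spaces in several variables.

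Our main result gives one, with no restriction on $\psi$, $\varphi$, $d$ or $p$. Suppose that $W_{\psi,\varphi}$ is bounded and that $\psi$ has no zero. We shall see that $\psi=e^q$, where $q$ is a polynomial of degree at most $2$. Let $Q$ be the homogeneous part of degree $2$ of $q$. Then the series
\[G(z):=\sum_{n\geq0}Q(A^nz)\]
converges and $|G(z)|\leq|z|^2/2$. What matters is whether the inequality is strict:
\begin{itemize}
\item[(G)] $|G(z)|<|z|^2/2$ for all $z\neq0$.
\end{itemize}

\begin{theorem}\label{main}
Let $d\geq1$ and $0<p\leq\infty$, and let $W=W_{\psi,\varphi}$ be bounded on $\F^p(\C^d)$, with $\varphi(z)=Az+b$. Then $W$ is cyclic if and only if $A$ is invertible and one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $\psi$ has no zero, \textup{(G)} holds, $\varphi$ has a fixed point, and $A$ satisfies \textup{(J)};
\item $\psi$ has no zero, \textup{(G)} holds, $\varphi$ has no fixed point, and $p>2$;
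\item $d=1$ and $\psi$ has exactly one zero, which is simple.
\end{enumerate}
If $d=1$, $A\neq0$ and $\psi$ has $m$ zeros counted with multiplicity, $1\leq m<\infty$, then $\mult(W)=m$. In every other non-cyclic case, $\mult(W)=\infty$.
\end{theorem}

For $\psi=1$ we have $G=0$, and boundedness forces a fixed point. So Theorem A holds for every $p$, and a non-cyclic composition operator is not even generated by finitely many vectors. Note that case (ii) puts no condition on the Jordan form or on the arithmetic of the eigenvalues.

\begin{example}\label{ex}
\leavevmode
\begin{itemize}
\item The operator $f\mapsto zf(z/2)$ is cyclic on $\F^p(\C)$, although its weight vanishes.
\item The operator $f\mapsto e^{3z^2/8}f(z/2)$ is bounded on $\F^p(\C)$ and has infinite multiplicity, because $G=z^2/2$. The operator $f\mapsto e^{3z^2/8}f(iz/2)$ is cyclic, because $G=3z^2/10$.
\item For $w\neq0$, the Weyl operator $\tau_wf(z):=e^{-\langle z,w\rangle-|w|^2/2}f(z+w)$ is cyclic on $\F^p(\C^d)$ if and only if $p>2$.
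\end{itemize}
\end{example}

The threshold $p=2$ is familiar for shifts. The integer translates of one function can span $L^p(\R)$ when $2<p<\infty$ \cite{AO}, and the bilateral shift on $\ell^p(\Z)$ is weakly supercyclic exactly when $p>2$ \cite{Sh}. Our use of lacunary sums is modelled on these results. From \cite{BT} we borrow the use of a Jordan basis of linear forms and the obstruction coming from a relation $\lambda^\alpha=1$. We do not use Theorem A itself, and we obtain a shorter proof of it.

Section \ref{s2} presents two model cases and reduces $W$ to a normal form. The sufficiency in Theorem \ref{main} is proved in Section \ref{s3}, and the necessity in Section \ref{s4}. In Section \ref{s5} we describe the cyclic vectors in case (i) for $p\geq1$, which was done in \cite{BT} for compact composition operators, and we show that the description fails for $p<1$. We do not describe the cyclic vectors in cases (ii) and (iii). Section \ref{s6} deals with weak supercyclicity.

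\medskip
\noindent\textbf{Notation.} We write $\N=\{0,1,\dots\}$, $\langle z,w\rangle=\sum z_j\overline{w_j}$, and $\T$ for the unit circle. The spectral radius of a matrix $T$ is $\rho(T)$, and $C_Tf=f\circ T$. We set $(e\otimes h)(x,y)=e(x)h(y)$. The closed linear span of the orbit of $F$ is $H(F)$. The letter $C$ denotes constants which may change from line to line. Spaces of functions of zero variables are equal to $\C$.

\section{Preliminaries}\label{s2}

\subsection{Two particular cases}
The following two computations explain condition (G) and the role of $p$. They are not used in the proofs.

Take first $Wf=e^{3z^2/8}f(z/2)$ and write $f=e^{z^2/2}F$. Then $W$ becomes $F\mapsto F(z/2)$, and $F$ is bounded on $\R$. Hence, for each $x\in[1,2)$, the series
\[\sum_{n\in\Z}(4/3)^{n}\big(F(2^{-n}x)-F(0)\big)\]
converges at both ends. These functionals are eigenvectors of $W^*$, all with eigenvalue $3/4$, and this rules out cyclicity.

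Next, let $B$ be the shift on $\ell^p(\Z)$ and let $\Pi(t)=N^{-1/2}\sum_{i=1}^Nt^{2^i}$. The coefficients of $\Pi$ have $\ell^p$-norm $N^{1/p-1/2}$, and those of $\Pi(t)\Pi(1/t)-1$ have $\ell^p$-norm at most $N^{2/p-1}$. Let $p>2$ and let $u,v$ be finitely supported. For large $N$, the vector $u+\Pi(B^{-1})v$ is close to $u$, and its image under $\Pi(B)$ is close to $v$. Baire's theorem then produces cyclic vectors.

\subsection{Useful lemmas}
We use the following standard facts; see \cite[Chapter 2]{Zhu}, where the proofs are written for $d=1$, and \cite{TK}. Polynomials are dense in $\F^p$, the inclusion $\F^p\subset\F^{r}$ is continuous for $p\leq r$, and $\tau_w$ is an isometry with inverse $\tau_{-w}$. For $p<\infty$,
\begin{equation}\label{submean}
|f(z)|^pe^{-p|z|^2/2}\leq C\int_{|u-z|<1}|f(u)|^pe^{-p|u|^2/2}\,du.
\end{equation}
Applying this in all the variables, or in a group $x$ of variables, we get for every $p$
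\begin{equation}\label{point}
|f(z)|\leq C\|f\|_p\,e^{|z|^2/2},\qquad \|f(x,\cdot)\|_p\leq C\|f\|_p\,e^{|x|^2/2}.
\end{equation}

Our lower bounds on the multiplicity come from the next lemma, whose second part is a version of \cite[Proposition 2.7]{BS}.

\begin{lemma}\label{quot}
Let $S$ and $S'$ be operators.
\begin{enumerate}[\upshape(a)]
\item If $RS=S'R$ for a continuous linear map $R$ with dense range, then $\mult(S)\geq\mult(S')$.
\item If there are $\mu\in\C$ and $n$ linearly independent continuous functionals $\chi_j$ with $\chi_j\circ S=\mu\chi_j$, then $\mult(S)\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $R$ sends generating families to generating families, which gives (a). For (b), take $R=(\chi_1,\dots,\chi_n)$ and $S'=\mu I$ on $\C^n$.
\end{proof}

\begin{proposition}\label{normal}
Let $W=W_{\psi,\varphi}$ be bounded on $\F^p(\C^d)$. Then $\varphi(z)=Az+b$ with $\|A\|\leq1$. After a unitary change of variables and a conjugation by some $\tau_w$, we have $z=(x,y)\in\C^k\times\C^{d-k}$, $A=T\oplus U$ and
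\[Wf(x,y)=\psi_0(x)\,e^{-\langle y,c\rangle-|c|^2/2}f(Tx,Uy+c),\]
where $\rho(T)<1$, $U$ is a diagonal unitary matrix, $Uc=c$, and
\begin{equation}\label{psi0}
|\psi_0(x)|\leq Ce^{(|x|^2-|Tx|^2)/2}.
\end{equation}
The conjugation translates the weight and multiplies it by the exponential of an affine function. The map $\varphi$ has a fixed point if and only if $c=0$, and in that case $w$ is a fixed point.
\end{proposition}

\begin{proof}
The first assertion is known \cite{Le,TK}; we recall the argument. Apply \eqref{point} to $W\tau_{-v}1$ at the point $z$, with $v=\varphi(z)$. This gives
\begin{equation}\label{bdd}
|\psi(z)|\leq Ce^{(|z|^2-|\varphi(z)|^2)/2}.
\end{equation}
Let $\psi(z_0)\neq0$, $|u|=1$ and $\varphi(z_0+tu)=\sum a_jt^j$. Average the logarithm of \eqref{bdd} over $|t|=r$. By subharmonicity of $\log|\psi|$, we get $\sum|a_j|^2r^{2j}\leq r^2+C$ for all $r$. So $|a_1|\leq1$ and $a_j=0$ for $j\geq2$.

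An eigenvector of a contraction with unimodular eigenvalue is also an eigenvector of its adjoint. This gives the orthogonal decomposition $A=T\oplus U$. A direct computation shows that $\tau_wW\tau_{-w}$ has symbols
\[\psi(z+w)e^{\langle\varphi(z+w)-z-w,w\rangle}\quad\text{and}\quad Az+b+(A-I)w.\]
The range of $A-I$ is the orthogonal complement of $\{0\}\times\ker(U-I)$. So we can choose $w$ with $b+(A-I)w=(0,c)$ and $Uc=c$. Moreover $c=0$ exactly when $b$ lies in that range, that is, when $\varphi$ has a fixed point.

Finally, $|Uy+c|^2=|y|^2+2\re\langle y,c\rangle+|c|^2$. By \eqref{bdd}, the new weight multiplied by $e^{\langle y,c\rangle}$ is bounded in $y$ for each fixed $x$. Hence it does not depend on $y$, and \eqref{psi0} follows.
\end{proof}

This reduction affects none of the conditions of Theorem \ref{main}, and from now on we assume it has been made. We set $Y:=\F^p(\C^{d-k})$ and $V:=\tau_cC_U$. This is an invertible isometry of $Y$, and
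\begin{equation}\label{Vn}
|V^nh(y)|e^{-|y|^2/2}=|h(U^ny+nc)|e^{-|U^ny+nc|^2/2},\qquad n\in\Z.
\end{equation}

Suppose now that $\psi$ has finitely many zeros. Then $\psi_0=Pe^{q_0}$ with $q_0$ entire, where either $P=1$, or $d=k=1$ and $P$ is a non-constant polynomial. By \eqref{psi0} and the Borel--Carath\'eodory inequality, $q_0$ is a polynomial of degree at most $2$. Multiplying $W$ by a constant, we assume $q_0(0)=0$. Define
\[g:=\sum_{n\geq0}q_0\circ T^n,\qquad \Phi(x):=\frac{|x|^2}2-\re g(x),\qquad X^p:=\{F:\ e^gF\in\F^p(\C^d)\},\]
with $\|F\|:=\|e^gF\|_p$. Thus $\|F\|$ is the $L^p(\C^k)$-norm of $x\mapsto\|F(x,\cdot)\|_Ye^{-\Phi(x)}$. The function $g$ is a polynomial, and its quadratic part is $G$ when $P=1$. Since $g-g\circ T=q_0$, the operator $W$ is isometrically conjugate to the operator $S$ on $X^p$ given by
\begin{equation}\label{model}
SF(x,\cdot)=P(x)\,V\big[F(Tx,\cdot)\big].
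\end{equation}
In particular $S=C_A$ when $P=1$ and $c=0$. We denote by $\Phi_2$ the quadratic part of $\Phi$ and put $\ZZ:=\{x:\Phi_2(x)=0\}$.

\begin{lemma}\label{weight}
We have $\Phi\circ T\leq\Phi+C$ and $\Phi_2\geq0$. The set $\ZZ$ is a real subspace with $T\ZZ\subset\ZZ$ and $\ZZ\cap i\ZZ=\{0\}$, and $\Phi=0$ on $\ZZ$. If $P=1$, then $|G(z)|\leq|z|^2/2$, and \textup{(G)} is equivalent to $\ZZ=\{0\}$. If $P$ is non-constant, then $\ZZ=\{0\}$.
\end{lemma}

\begin{proof}
Let $D:=\Phi-\Phi\circ T$, and write $D=D_1+D_2$ as the sum of its linear and quadratic parts. Inequality \eqref{psi0} reads $|P|\leq Ce^D$, so $D$ is bounded below. Hence $D_2\geq0$, and $D_1(x)=0$ whenever $D_2(x)=0$. If $P$ is non-constant, then $D\to+\infty$ at infinity, so $D_2$ is positive definite.

By telescoping, $\Phi=\sum_{n\geq0}D\circ T^n$ and $\Phi_2=\sum_{n\geq0}D_2\circ T^n\geq D_2$. Thus $\ZZ$ is the set of $x$ such that $D_2(T^nx)=0$ for all $n\geq0$. It is a $T$-invariant real subspace on which $\Phi$ vanishes, and it is trivial if $P$ is non-constant. The identity $\Phi_2(x)+\Phi_2(ix)=|x|^2$ gives $\ZZ\cap i\ZZ=\{0\}$. The assertions on $G$ follow from $\min_t\Phi_2(e^{it}x)=|x|^2/2-|G(x)|$.
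\end{proof}

The next lemma is in the spirit of Izuchi's theorem on zero-free functions in $\F^2(\C)$ \cite{Iz}.

\begin{lemma}\label{dense}
If $\ZZ=\{0\}$, then the polynomials form a dense subspace of $X^p$.
\end{lemma}

\begin{proof}
There is $\theta<1$ such that $|g(x)|\leq\theta|x|^2/2+C$. Choose $N$ with $(1+1/N)\theta<1$. Let $R$ be a polynomial and $t\in[0,1]$. The partial sums of $Re^{tg}\sum_j(-g/N)^j/j!$ converge locally uniformly to $Re^{(t-1/N)g}$, and they are dominated by $|R|e^{(1+1/N)|g|}$. So they converge in $\F^p$. Hence the closure of $e^{tg}\C[z]$ contains $e^{(t-1/N)g}\C[z]$. After $N$ steps, we see that the closure of $e^g\C[z]$ in $\F^p$ contains $\C[z]$.
\end{proof}

\section{Cyclic weighted composition operators}\label{s3}

Throughout this section $A$ is invertible and $\ZZ=\{0\}$, so that $\Phi(x)\geq\varepsilon|x|^2-C$ for some $\varepsilon>0$. We begin with case (i), where $P=1$, $c=0$ and $S=C_A$.

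\begin{lemma}\label{tail}
Let $1\leq p\leq\infty$, $P=1$ and $F\in X^p$. Write $F=\sum_\beta x^\beta h_\beta(y)$ and $F_N=\sum_{|\beta|<N}x^\beta h_\beta$. Then $F\mapsto h_\beta$ is continuous from $X^p$ to $Y$, and $\|S^n(F-F_N)\|=O(\|T^n\|^N)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{point}, $\|F(x,\cdot)\|_Y\leq C\|F\|e^{\Phi(x)}$. By density of the polynomials, $x\mapsto F(x,\cdot)$ is therefore an entire $Y$-valued function, and the first assertion follows from Cauchy's estimates. Next,
\[\|(F-F_N)(x,\cdot)\|_Y\leq C|x|^Ne^{C|x|^2}.\]
For $|x|\leq1$ this is Schwarz's lemma, and for $|x|\geq1$ it follows from the growth bound. Since $V$ is an isometry,
\[\|S^n(F-F_N)(x,\cdot)\|_Y\,e^{-\Phi(x)}\leq C\|T^n\|^N|x|^Ne^{(C\|T^n\|^2-\varepsilon)|x|^2}.\]
As $\|T^n\|\to0$, the result follows by taking $L^p$-norms.
\end{proof}

Assume (J). Choose a basis $L_1,\dots,L_d$ of linear forms such that $L_j\circ A=\lambda_jL_j$ for all $j$, with one exception when $A$ is not diagonalizable: in that case $\lambda_2=\lambda_1$ and $L_2\circ A=\lambda_1(L_2+L_1)$. The forms with $|\lambda_j|<1$ depend only on $x$, and the others are multiples of the coordinates of $y$. For $\mu\in\{\lambda^\alpha:\alpha\in\N^d\}$ let
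\[E_\mu:=\operatorname{span}\{L^\alpha:\ \lambda^\alpha=\mu\}.\]
By (J), the value of $\lambda^\alpha$ determines $\alpha$ if $A$ is diagonalizable, and determines $\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_d$ otherwise. So $E_\mu$ is finite-dimensional and $S$-invariant. If $F=\sum F_\alpha L^\alpha$ is the Taylor expansion of $F$, we put $\pi_\mu F:=\sum_{\lambda^\alpha=\mu}F_\alpha L^\alpha$. This is a continuous projection of $X^p$ onto $E_\mu$, and it commutes with $S$.

\begin{proposition}\label{synth}
In case \textup{(i)}, let $1\leq p\leq\infty$ and $F\in X^p$. Then $\pi_\mu F\in H(F)$ for every $\mu$. Consequently, $F$ is cyclic for $S$ if and only if $F_\alpha\neq0$ for all $\alpha$ when $A$ is diagonalizable, and for all $\alpha$ with $\alpha_1=0$ when it is not.
\end{proposition}

\begin{proof}
Let $\chi$ be a continuous functional vanishing on $H(F)$. By the Hahn--Banach theorem it suffices to show that $\chi(\pi_\mu F)=0$. Fix $0<r<|\mu|$. Take $N$ so large that $\|T^n\|^N=O(r^n)$ and $\pi_\mu F=\pi_\mu F_N$. Write $F_N$ as a finite sum $\sum_ie_i\otimes h_i$, where $h_i\in Y$ and $e_i$ is a monomial in the forms $L_j$ that depend on $x$. Each $e_i$ is a generalized eigenvector of $C_T$, for an eigenvalue $\nu_i\neq0$. Put $e_{i,m}:=(\nu_i^{-1}C_T-I)^me_i$, which is zero for large $m$. Then $C_T^ne_i=\nu_i^n\sum_m\binom nme_{i,m}$, and Lemma \ref{tail} gives
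\begin{equation}\label{expansion}
0=\chi(S^nF)=\sum_{R,m}R^n\binom nm a_{R,m}(n)+O(r^n),
\end{equation}
where the sum is finite and
\[a_{R,m}(n):=\sum_{|\nu_i|=R}(\nu_i/R)^n\,\chi(e_{i,m}\otimes C_U^nh_i).\]

The operator $C_U$ is an isometry, and each $h_i$ is a limit of polynomials. So $a_{R,m}$ is a uniform limit of linear combinations of sequences $(\zeta^n)_n$ with $\zeta\in\T$. Such a sequence cannot tend to $0$ unless it vanishes identically, because for any finite set of $\zeta$'s there are integers $n_j\to\infty$ with $\zeta^{n_j}\to1$ simultaneously.

Suppose that $a_{R,m}\not\equiv0$ for some $R>r$, and take the largest such pair $(R,m)$ in the lexicographic order. Dividing \eqref{expansion} by $R^n\binom nm$ gives $a_{R,m}(n)\to0$, a contradiction. In particular $a_{|\mu|,0}\equiv0$, that is,
\[\sum_{|\nu_i|=|\mu|}(\nu_i/\mu)^n\chi(e_i\otimes C_U^nh_i)=0\quad\text{for all }n.\]
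The Ces\`aro means of the $i$-th term converge to $\chi(\pi_\mu(e_i\otimes h_i))$. This is clear when $h_i$ is a monomial, and it extends to all $h_i\in Y$ by density. Since $\pi_\mu(e_i\otimes h_i)=0$ when $|\nu_i|\neq|\mu|$, we conclude that $\chi(\pi_\mu F)=0$.

By Lemmas \ref{quot}(a) and \ref{dense}, or rather by the argument of the former, it follows that $F$ is cyclic if and only if each $\pi_\mu F$ is cyclic for $S|_{E_\mu}$. If $A$ is diagonalizable, then $\dim E_\mu=1$ and we are done. Otherwise $E_\mu$ has a basis $u_j=L_1^jL_2^{n-j}L_3^{\alpha_3}\cdots L_d^{\alpha_d}$, $0\leq j\leq n$, and
\[(\mu^{-1}S-I)u_j\in(n-j)u_{j+1}+\operatorname{span}\{u_s:s>j+1\}.\]
So $S|_{E_\mu}$ is a single Jordan block, and a vector is cyclic for it exactly when its coordinate on $u_0$ is non-zero.
\end{proof}

We turn to case (ii), where $P=1$ and $c\neq0$.

\begin{lemma}\label{upper}
Let $c\neq0$ and $1\leq p\leq\infty$. For every polynomial $h\in Y$ there is $C_h$ such that $\|\sum_{n\in\Z}a_nV^nh\|_Y\leq C_h\|a\|_{\ell^p}$ for all finitely supported sequences $a$.
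\end{lemma}

\begin{proof}
Let $u_n(y):=e^{-|y+nc|^2/4}$. By \eqref{Vn} and $|U^ny+nc|=|y+nc|$, we have $|V^nh(y)|e^{-|y|^2/2}\leq Cu_n(y)$. The function $\sum_nu_n$ is bounded, which settles $p=\infty$. For $p<\infty$, H\"older's inequality gives $(\sum|a_n|u_n)^p\leq C\sum|a_n|^pu_n$, and we integrate.
\end{proof}

\begin{proposition}\label{transl}
In case \textup{(ii)}, $S$ has a residual set of cyclic vectors.
\end{proposition}

\begin{proof}
Choose a Jordan basis for $C_T$ in each space of homogeneous polynomials in $x$. We obtain a basis $\mathcal B$ of $\C[x]$ made of finite chains $e^0,e^1,\dots$, where
\[C_Te^s=\nu(e^s+e^{s+1}),\qquad \nu\neq0,\]
and $e^s=0$ beyond the end of the chain. Thus
\begin{equation}\label{chain}
S^n(e^s\otimes h)=\nu^n\sum_{t\geq0}\binom nt e^{s+t}\otimes V^nh.
\end{equation}
Call $(|\nu|,s)$ the \emph{level} of $e^s$, and order the levels lexicographically. As $\rho(T)<1$, only finitely many elements of $\mathcal B$ lie above a given level.

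Fix $e=e^m\in\mathcal B$, with eigenvalue $\nu$. Let $M_e$ be the sum of the spaces $e'\otimes Y$ over all $e'\in\mathcal B$ of strictly higher level. For a polynomial $v\in Y$ and $\delta>0$, consider the open set
\[\mathcal O(e,v,\delta):=\big\{F:\ \dist(\Pi(S)F-e\otimes v,M_e)<\delta\text{ for some }\Pi\in\C[t]\big\}.\]

\textbf{Claim.} The set $\mathcal O(e,v,\delta)$ is dense in $X^p$.

Let $F_0$ be a polynomial. For large $N$, put $n_i:=2^{N+i}$, $1\leq i\leq N$, and
\[\Pi_N(S):=\frac1{\sqrt N}\sum_{i=1}^N\nu^{-n_i}\binom{n_i}m^{-1}S^{n_i},\qquad v_N:=\frac1{\sqrt N}\sum_{i=1}^NV^{-n_i}v.\]
By Lemma \ref{upper}, $\|v_N\|_Y=O(N^{1/p-1/2})$, which tends to $0$.

The function $F_0$ is a finite sum of terms $\tilde e^{\,s}\otimes h$, where $h$ is a polynomial and $\tilde e^{\,s}$ belongs to a chain with eigenvalue $\tilde\nu$. Apply \eqref{chain} to such a term. The summand of index $t$ lies in $M_e$, unless $|\tilde\nu|<|\nu|$, or $|\tilde\nu|=|\nu|$ and $t\leq m$. In these two cases $\tilde\nu^n\binom nt=O(|\nu|^n\binom nm)$. Hence Lemma \ref{upper} gives
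\[\dist(\Pi_N(S)F_0,M_e)=O(N^{1/p-1/2}).\]

Now let $e^0$ be the first vector of the chain of $e$. Modulo $M_e$,
\[\Pi_N(S)(e^0\otimes v_N)=\sum_{t=0}^me^t\otimes\frac1N\sum_{i,j=1}^N\binom{n_i}t\binom{n_i}m^{-1}V^{n_i-n_j}v.\]
The integers $n_i-n_j$, $i\neq j$, are pairwise distinct, and the quotients of binomial coefficients are bounded. By Lemma \ref{upper}, the terms with $i\neq j$ contribute $O(N^{2/p-1})$, which tends to $0$. The terms with $i=j$ add up to $e\otimes v+o(1)$. So $F_0+e^0\otimes v_N$ belongs to $\mathcal O(e,v,\delta)$ for large $N$, and it tends to $F_0$. By Lemma \ref{dense}, the claim is proved.

By Baire's theorem, a residual set of vectors $F$ lies in all the sets $\mathcal O(e,v,1/j)$, where $e\in\mathcal B$, $j\geq1$, and $v$ runs over a countable set of polynomials dense in $Y$. For such an $F$, the inclusion $M_e\subset H(F)$ implies $e\otimes Y\subset H(F)$. By induction on the levels, starting from the highest, $H(F)$ contains all polynomials. So $F$ is cyclic.
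\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: Sufficient condition]
By Lemma \ref{weight}, $\ZZ=\{0\}$ in all three cases.

In case (i) with $p\geq1$, Proposition \ref{synth} shows that $\sum\varepsilon_\alpha L^\alpha$ is cyclic whenever the $\varepsilon_\alpha>0$ satisfy $\sum\varepsilon_\alpha\|L^\alpha\|<\infty$. Let $p<1$. Since $\Phi\circ T\leq\Phi+C$ and $T$ is invertible, $S=C_A$ is also bounded on $X^1$, and it is cyclic there by what we have just proved. By \eqref{point},
\[|F(z/2)|\leq C\|F\|_{X^1}e^{\Phi(x/2)+|y|^2/8}.\]
As $\Phi_2$ is positive definite, $F\mapsto F(\cdot/2)$ is continuous from $X^1$ to $X^p$. This map commutes with $C_A$, and its range contains the polynomials. Lemma \ref{quot}(a) shows that $S$ is cyclic on $X^p$.

Case (ii) is Proposition \ref{transl}.

Finally, let $d=1$ and let $\psi$ have $m$ zeros, $1\leq m<\infty$. By \eqref{model}, $S^nx^j$ is a polynomial of degree exactly $nm+j$. So the orbits of $1,x,\dots,x^{m-1}$ span $\C[x]$, and Lemma \ref{dense} gives $\mult(W)\leq m$. For $m=1$ this is case (iii).
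\end{proof}

\section{Non-cyclic weighted composition operators}\label{s4}

There are four obstructions, and we treat them in turn.

\begin{proposition}\label{n1}
If $A$ is not invertible, or if $\psi$ has infinitely many zeros, then $\mult(W)=\infty$. If $d=1$ and $\psi$ has $m$ zeros counted with multiplicity, then $\mult(W)\geq m$.
\end{proposition}

\begin{proof}
We use Lemma \ref{quot}(b) with $\mu=0$. Suppose that $Au=0$ with $u\neq0$, and let $\psi(z_0)\neq0$. The functionals
\[f\mapsto\frac{d^j}{dt^j}\Big|_{t=0}\frac f\psi(z_0+tu),\qquad j\geq1,\]
vanish on the range of $W$. So do the evaluations at the zeros of $\psi$ and, when $d=1$, the derivatives of order less than $s$ at a zero of order $s$. Each of these families is linearly independent on the polynomials.
\end{proof}

In the next three propositions, $A$ is invertible and $\psi$ has no zero.

\begin{proposition}\label{n2}
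If \textup{(G)} fails, then $\mult(W)=\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{weight}, $\ZZ\neq\{0\}$, $T\ZZ=\ZZ$, and $\Phi=0$ on $\ZZ$. By \eqref{point}, $|F(x,y)|\leq C\|F\|e^{\Phi(x)+|y|^2/2}$. Together with Schwarz's lemma in the variable $x$, this gives
\[\|F(x,\cdot)-F(0,\cdot)\|_\infty\leq C\|F\|\min(1,|x|),\qquad x\in\ZZ,\]
where $\|h\|_\infty=\sup_y|h(y)|e^{-|y|^2/2}$. Also $|V^nh(0)|\leq\|h\|_\infty$ by \eqref{Vn}. Fix $\rho(T)<\mu<1$. For $x\in\ZZ\setminus\{0\}$, the series
\[\chi_x(F):=\sum_{n\in\Z}\mu^{-n}\,V^n\big[F(T^nx,\cdot)-F(0,\cdot)\big](0)\]
therefore defines a continuous functional on $X^p$. By \eqref{model}, $\chi_x\circ S=\mu\chi_x$.

The set $\ZZ\setminus\{0\}$ contains infinitely many disjoint orbits $\{T^nx:n\in\Z\}$, and none of them is periodic. Take $x_1,\dots,x_J$ in distinct orbits and assume that $\sum a_j\chi_{x_j}=0$. We test this relation on $F(x,y)=u(x)e^{\langle x,w\rangle-g(x)}$, where $w\in\C^k$ and $u$ is a linear form that does not vanish at any $x_j$. We get $\int e^{\langle x,w\rangle}d\sigma(x)=0$ for all $w$, where
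\[\sigma:=\sum_{j=1}^J\sum_{n\in\Z}a_j\,\mu^{-n}\,(V^n1)(0)\,(ue^{-g})(T^nx_j)\,\delta_{T^nx_j}.\]
This is a finite measure on $\ZZ$, because $|e^{-g(x)}|=e^{-|x|^2/2}$ there.

Since $\ZZ\cap i\ZZ=\{0\}$, a real basis of $\ZZ$ is linearly independent over $\C$. So every real-linear map $\ZZ\to i\R$ is of the form $\langle\cdot,w\rangle$. Thus the Fourier transform of $\sigma$ vanishes, and $\sigma=0$. Its mass at $x_j$ is $a_ju(x_j)e^{-g(x_j)}$, so $a_j=0$. We conclude by Lemma \ref{quot}(b).
\end{proof}

\begin{proposition}\label{n3}
If \textup{(G)} holds, $\varphi$ has a fixed point and \textup{(J)} fails, then $\mult(W)=\infty$.
\end{proposition}

\begin{proof}
Here $S=C_A$. We first find two linearly independent polynomials $R_1,R_2$ which are eigenvectors of $C_A$ for the same eigenvalue $\mu$. The $L_j$ below are linearly independent linear forms taken from a suitably scaled Jordan basis.
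\begin{itemize}
\item Suppose that there is a block of size at least $3$. Take $L_1\circ A=\lambda L_1$, $L_2\circ A=\lambda(L_2+L_1)$ and $L_3\circ A=\lambda(L_3+L_2)$. Put $R_1=L_1^2$ and $R_2=L_2^2-2L_1L_3-L_1L_2$. Then $\mu=\lambda^2$.
\item Suppose that there are two blocks of size at least $2$. Take $L_1,L_2$ as above, $L_3\circ A=\lambda'L_3$ and $L_4\circ A=\lambda'(L_4+L_3)$. Put $R_1=L_1L_3$ and $R_2=L_1L_4-L_2L_3$. Then $\mu=\lambda\lambda'$.
\item Suppose that $\lambda^\alpha=1$ with $\alpha\neq0$. Take one eigenvector $L_j$ in each block, and write $\alpha=\alpha^+-\alpha^-$ with $\alpha^\pm$ non-negative. Put $R_1=L^{\alpha^+}$ and $R_2=L^{\alpha^-}$.
\end{itemize}
For each $n$, the polynomials $R_1^jR_2^{n-j}$, $0\leq j\leq n$, are eigenvectors for $\mu^n$. They are linearly independent, because a non-zero binary form is a product of linear factors.

Let $N$ bound their degrees. Truncation of the Taylor series maps $X^p$ continuously onto the space of polynomials of degree at most $N$, and it commutes with $C_A$. On that finite-dimensional space, the transpose of $C_A$ also has $n+1$ independent eigenvectors for $\mu^n$. By Lemma \ref{quot}, $\mult(W)\geq n+1$ for every $n$.
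\end{proof}

\begin{proposition}\label{n4}
If $\varphi$ has no fixed point and $p\leq2$, then $\mult(W)=\infty$.
\end{proposition}

\begin{proof}
Let $Rf(t):=f(0,tc/|c|)$. By \eqref{point} and the inclusion $\F^p\subset\F^2$, the map $R:\F^p(\C^d)\to\F^2(\C)$ is continuous. It has dense range, and $RW=\psi_0(0)\tau_{|c|}R$ with $\psi_0(0)\neq0$.

The Bargmann transform \cite{Bar} turns $\tau_{|c|}$ into a non-trivial translation on $L^2(\R)$. By the Fourier transform, this is multiplication by $e^{i\kappa s}$ for some real $\kappa\neq0$. Cutting $\R$ into periods and keeping $n+1$ of them, we obtain multiplication by $\zeta$ on $L^2(\T;\C^{n+1})$ as a quotient. Given $u_1,\dots,u_n$ in that space, there is a measurable field of unit vectors $v(\zeta)$ orthogonal to $u_1(\zeta),\dots,u_n(\zeta)$. Then $v$ is orthogonal to all their orbits. By Lemma \ref{quot}(a), $\mult(W)>n$ for every $n$.
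\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: Necessary condition and multiplicity]
By Proposition \ref{n1}, we may assume that $A$ is invertible and that $\psi$ has finitely many zeros. If there is at least one, then $d=1$. In that case Proposition \ref{n1} and the upper bound of Section \ref{s3} give $\mult(W)=m$. If there is none and neither (i) nor (ii) holds, then one of Propositions \ref{n2}, \ref{n3} and \ref{n4} applies.
\end{proof}

\section{Cyclic vectors}\label{s5}

We return to the original coordinates. In case (i), $\varphi$ has a unique fixed point $\xi$. We keep the linear forms $L_j$ of Section \ref{s3}. For $\psi=1$, $p=2$ and $\|A\|<1$, the following result is \cite[Theorem 5.1]{BT}.

\begin{theorem}\label{vectors}
Let $1\leq p\leq\infty$ and let $W_{e^q,\varphi}$ be as in case \textup{(i)}. There is a unique polynomial $\gamma$ such that $\gamma(\xi)=0$ and $\gamma-\gamma\circ\varphi=q-q(\xi)$. For $f\in\F^p(\C^d)$, write
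\[e^{-\gamma(z)}f(z)=\sum_{\alpha\in\N^d}f_\alpha\,L^\alpha(z-\xi).\]
\begin{enumerate}[\upshape(1)]
\item If $A$ is diagonalizable, then $f$ is cyclic if and only if $f_\alpha\neq0$ for all $\alpha$.
\item Otherwise, $f$ is cyclic if and only if $f_\alpha\neq0$ for all $\alpha$ with $\alpha_1=0$.
\end{enumerate}
In particular this applies, with $\gamma=0$, to every cyclic composition operator.
\end{theorem}

\begin{proof}
Uniqueness of $\gamma$ follows from $E_1=\C$. The function $\Psi:=\tau_{-\xi}e^g$ is an eigenvector of $W$, and it equals $\Psi(\xi)e^\gamma$ for a polynomial $\gamma$ with $\gamma(\xi)=0$. Hence $q+\gamma\circ\varphi-\gamma$ is constant, and its value at $\xi$ is $q(\xi)$. The conjugation of Section \ref{s2} associates to $F\in X^p$ the function $f=\tau_{-\xi}(e^gF)=\Psi\cdot F(\cdot-\xi)$. It remains to apply Proposition \ref{synth}.
\end{proof}

The restriction $p\geq1$ cannot be removed, even for irrational rotations in one variable. The reason is the classical fact that, for $p<1$, the Hardy space $H^p$ and its conjugate have non-constant functions in common.

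\begin{proposition}
Let $0<p<1$. There is $f\in\F^p(\C)$ whose Taylor coefficients are all non-zero and which is not cyclic for any $C_{\omega z}$, $\omega\in\T$.
\end{proposition}

\begin{proof}
We equip $\T$ with its normalized measure. Let $w_j:=j^{1/p}e^{-j^2/2}$ and
\[Jf(\zeta):=\sum_{j\geq1}w_jf(j\zeta),\qquad\zeta\in\T.\]
By \eqref{submean}, the integral $w_j^p\int_\T|f(j\zeta)|^p$ is at most a constant times the integral of $|f|^pe^{-p|z|^2/2}$ over the annulus $\big||z|-j\big|<1$. So $J:\F^p(\C)\to L^p(\T)$ is continuous. It commutes with rotations, and $Jz^n=m_n\zeta^n$, where $m_n=\sum_jw_jj^n>0$.

Let $K$ be the closed span of $\{\zeta^{-n}:n\geq0\}$ in $L^p(\T)$. For every polynomial $\Pi$, subharmonicity gives $\|\zeta-\overline\Pi\|_{L^p}=\|1-\zeta\Pi\|_{L^p}\geq1$. So $\zeta\notin K$, and $J^{-1}(K)$ is a proper closed rotation-invariant subspace of $\F^p(\C)$. By Baire's theorem, it suffices to find, for each $n$, an element of $J^{-1}(K)$ whose $n$-th Taylor coefficient is non-zero.

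For a trigonometric polynomial $u=\sum a_i\zeta^i$ and a large integer $R$, put $f_{u,R}:=\sum a_iz^{R^2+i}/m_{R^2+i}$, so that $Jf_{u,R}=\zeta^{R^2}u$. We claim that
\begin{equation}\label{limit}
\lim_{R\to\infty}\|f_{u,R}\|_p^p=C_p\|u\|_{L^p}^p,
\end{equation}
where $C_p$ does not depend on $u$. For fixed real $\kappa$, the function
\[s\mapsto(1+s/R)^{R^2+\kappa}e^{-Rs-s^2/2},\qquad s>-R,\]
tends pointwise to $e^{-s^2}$, and for large $R$ it is bounded by $e^{|\kappa s|-s^2/2}$. Writing $j=R+s$, we first obtain $m_{R^2+i}\sim\sigma w_RR^{R^2+i}$, where $\sigma=\sum_{s\in\Z}e^{-s^2}$. Writing $z=(R+s)\zeta$, we then obtain
\[R^{1/p}|f_{u,R}(z)|e^{-|z|^2/2}\longrightarrow\sigma^{-1}e^{-s^2}|u(\zeta)|.\]
Dominated convergence in polar coordinates gives \eqref{limit}.

By strict concavity, we can pick $\theta$ with $\int_\T(1+\re\zeta)^p<\theta<1$. Let $u_0=\zeta^n$, and define the Riesz products $u_j=u_{j-1}(1+\re\zeta^{R_j^2})$. We choose $R_j$ inductively, so large that:
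\begin{itemize}
\item $\|u_j\|_{L^p}^p\leq\theta\|u_{j-1}\|_{L^p}^p$, which is possible because $(1+\re\zeta^{N})^p$ converges weakly to its mean as $N\to\infty$;
\item $\|f_{u_{j-1},R_j}\|_p^p\leq2C_p\|u_{j-1}\|_{L^p}^p$;
\item all frequencies of $\zeta^{R_j^2}u_{j-1}$ exceed $n$, and all those of $\zeta^{-R_j^2}u_{j-1}$ are negative.
\end{itemize}
Then $f:=z^n/m_n+\frac12\sum_jf_{u_{j-1},R_j}$ belongs to $\F^p(\C)$, and its $n$-th coefficient is $1/m_n$. Since $u_j\to0$ in $L^p(\T)$,
\[Jf=\zeta^n+\frac12\sum_j\zeta^{R_j^2}u_{j-1}=-\frac12\sum_j\zeta^{-R_j^2}u_{j-1}\in K.\qedhere\]
\end{proof}

\section{Further dynamical properties}\label{s6}

No composition operator on $\F^2(\C^d)$ is weakly supercyclic \cite[Theorem 6.1]{BT}. Once a weight is allowed, the answer again depends on $p$. The sufficiency part below adapts Shkarin's theorem on the bilateral shift \cite{Sh}.

\begin{theorem}
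Let $1\leq p\leq\infty$ and let $W=W_{\psi,Az+b}$ be bounded on $\F^p(\C^d)$. Then $W$ is weakly supercyclic if and only if $p>2$, $A$ is unitary and $Az+b$ has no fixed point.
\end{theorem}

\begin{proof}
Assume the three conditions. Then $k=0$, $c\neq0$, and $W$ is a non-zero multiple of $V$. Let $(v_i)_{i\geq1}$ be a dense sequence of polynomials, with constants $C_i\geq1$ given by Lemma \ref{upper}. Split $\N$ into infinite sets $I_i$. As $p>2$, there are $t_n>0$, tending to $0$ along each $I_i$, such that
\[\|(t_n)_{n\in I_i}\|_{\ell^p}\leq2^{-i}/C_i\quad\text{and}\quad\sum_{n\in I_i}t_n^2=\infty.\]
By Lemma \ref{upper}, the series $f:=\sum_i\sum_{n\in I_i}t_nV^{-2^n}v_i$ converges. For $n\in I_i$ write $V^{2^n}f=t_nv_i+s_n$.

The integers $2^n-2^j$, $n\neq j$, are pairwise distinct. So Lemma \ref{upper} gives $\|\sum a_ns_n\|\leq\|a\|_{\ell^p}$ for every finitely supported $a$. By duality, $(\chi(s_n))_n\in\ell^2$ for every continuous functional $\chi$. Given $\chi_1,\dots,\chi_J$, the divergence of $\sum_{I_i}t_n^2$ therefore forces
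\[\inf_{n\in I_i}t_n^{-2}\sum_j|\chi_j(s_n)|^2=0.\]
Hence $v_i$ lies in the weak closure of $\{t_n^{-1}V^{2^n}f:n\in I_i\}$, and $W$ is weakly supercyclic.

Conversely, let $W$ be weakly supercyclic. We first argue as in \cite{Ish}. If $\varphi$ had a fixed point, the Taylor polynomial of degree $1$ at that point would yield a supercyclic operator on $\C^{d+1}$. There is no such operator in finite dimension at least $2$ \cite{He}. Since $W$ is cyclic, we are therefore in case (ii), and it remains to show that $k=0$.

Suppose that $k\geq1$, and let $Tu=\lambda u$ with $u\neq0$, so that $0<|\lambda|<1$. By Lemma \ref{tail}, the maps $R_0F:=F(0,\cdot)$ and $R_1F:=\partial_uF(0,\cdot)$ are continuous from $X^p$ to $Y$. They satisfy $R_0S=VR_0$ and $R_1S=\lambda VR_1$. Let $F$ be a weakly supercyclic vector for $S$. Then $R_0F\neq0$, and we normalize so that $\|R_0F\|_Y=1$.

We need a weak form of Ball's plank theorem \cite{Ba}. For $n\geq1$ let $\chi_n$ be a norm-one functional with $\chi_n(V^{n-1}R_0F)=1$. Put $\chi:=\sum\zeta_nn^{-2}\chi_n$, where the $\zeta_n$ are independent and uniformly distributed in the unit disc. The event $|\chi(V^{n-1}R_0F)|<1/(2n^3)$ has probability at most $1/(4n^2)$, and these probabilities add up to less than $1$. So there are $\chi\in Y^*$ and $\delta>0$ such that $|\chi(V^nR_0F)|\geq\delta|\lambda|^n$ for all $n\geq0$.

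It follows that every $F'\in\C\cdot\{S^nF:n\geq0\}$ satisfies $|(R_1F')(0)|\leq C|\chi(R_0F')|$, with $C$ independent of $F'$. This condition is weakly closed, and it fails for $F'(x,y)=\langle x,u\rangle$. This contradiction completes the proof.
\end{proof}

\end{document}
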